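\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\st}{\operatorname{st}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Spanning trees in $C_4$-free graphs: London's conjecture\\ and its extension to all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau(G)$ be the number of spanning trees of a graph $G$. London conjectured that, for a prime power $q$ and $n=q^2+q+1$, every $C_4$-free graph $G$ on $n$ vertices has $\tau(G)\le n^{(n-3)/2}$, with equality only for orthogonal polarity graphs. Xu, Dong and Xu proved this for $q\notin\{7,9,11,13\}$. We prove the conjecture in full, and we show that the same bound and the same characterization of equality hold for every $n\ge136$, whether or not $n$ has the form $q^2+q+1$. The proof rests on two new results on the Tur\'an number. First, $\ex(q^2+q+1,C_4)\le\frac12q(q+1)^2$ for every integer $q\ge2$, which settles the four cases left open by F\"uredi. Second, $\ex(n,C_4)\le\frac{n-1}4(1+\sqrt{4n-3})$ for every $n\ge136$.
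\end{abstract}

\noindent{\bf Keywords:} spanning trees, $C_4$-free graphs, Tur\'an number, polarity graphs, projective planes

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 05C30, 05C35, 05C50, 51E15

\section{Introduction}
We consider finite simple graphs. For a graph $G$ with vertex set $V$, we write $e(G)$ for its number of edges and $\tau(G)$ for its number of spanning trees. The neighborhood and the degree of a vertex $v$ are $N(v)$ and $d_v$, and $x\sim y$ means that $x$ and $y$ are adjacent. The maxima of $e(G)$ and $\tau(G)$ over all $C_4$-free graphs of order $n$ are denoted by $\ex(n,C_4)$ and $\st(n,C_4)$.

A {\it polarity} of a projective plane of order $q$ is given by a symmetric incidence matrix $M$ of the plane. Its {\it absolute points} correspond to the ones on the diagonal of $M$. Replacing these ones by zeros gives the adjacency matrix of a $C_4$-free graph of order $q^2+q+1$, the {\it polarity graph}. It is called {\it orthogonal} if $\tr M=q+1$, and then it has $\frac12q(q+1)^2$ edges.

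Reiman \cite{Reiman} proved that $\ex(n,C_4)\le\frac n4(1+\sqrt{4n-3})$. Orthogonal polarity graphs exist for all prime powers $q$, and they give the lower bound of Brown \cite{Brown} and of Erd\H{o}s, R\'enyi and S\'os \cite{ERS}. Erd\H{o}s conjectured that these graphs are extremal, and F\"uredi confirmed this apart from four values of $q$.

\begin{theorem}[\cite{F83,F96}]\label{th:furedi}
For every integer $q\ge2$ other than $7,9,11,13$, we have $\ex(q^2+q+1,C_4)\le\frac12q(q+1)^2$.
\end{theorem}

For other orders, Firke, Kosek, Nash and Williford \cite{FKNW} bounded $\ex(q^2+q,C_4)$ when $q$ is even. Ma and Yang \cite{MY} lowered Reiman's bound by a term linear in $n$ on a set of orders of positive density.

London \cite{London} showed that an orthogonal polarity graph of order $n$ has $n^{(n-3)/2}$ spanning trees, and he proposed the following analogue of Erd\H{o}s's conjecture.

\begin{conjecture}[\cite{London}]\label{conj}
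If $q$ is a prime power and $n=q^2+q+1$, then $\st(n,C_4)=n^{(n-3)/2}$, and only orthogonal polarity graphs attain this value.
\end{conjecture}

Xu, Dong and Xu reduced the conjecture to a bound on the number of edges.

\begin{theorem}[{\cite[Corollary 1.5]{XDX}}]\label{th:xdx}
Let $q\ge2$ be an integer. A $C_4$-free graph $G$ with $n=q^2+q+1$ vertices and at most $\frac12q(q+1)^2$ edges has $\tau(G)\le n^{(n-3)/2}$, with equality exactly when $G$ is an orthogonal polarity graph.
\end{theorem}

Together with Theorem~\ref{th:furedi}, this gave Conjecture~\ref{conj} for $q\notin\{7,9,11,13\}$. Our main result has no exceptional values of $q$, and it applies to all orders from $136$ on.

\begin{theorem}\label{th:main}
Suppose that $n\ge136$, or that $n=q^2+q+1$ for an integer $q\ge2$. Then every $C_4$-free graph $G$ on $n$ vertices satisfies
\[\tau(G)\le n^{(n-3)/2},\]
with equality exactly when $G$ is an orthogonal polarity graph.
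\end{theorem}

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for every prime power $q$.
\end{corollary}

We obtain Theorem~\ref{th:main} from two bounds on the number of edges. The first completes the proof of Erd\H{o}s's conjecture.

\begin{theorem}\label{th:plane}
For every integer $q\ge2$, we have $\ex(q^2+q+1,C_4)\le\frac12q(q+1)^2$. In particular,
\[\ex(57,C_4)=224,\quad \ex(91,C_4)=450,\quad \ex(133,C_4)=792,\quad \ex(183,C_4)=1274.\]
\end{theorem}

\begin{theorem}\label{th:edges}
If $n\ge136$ is not of the form $q^2+q+1$ with $q$ an integer, then
\[\ex(n,C_4)\le\frac{n-1}4\bigl(1+\sqrt{4n-3}\bigr)-\frac14.\]
\end{theorem}

Thus, for $n\ge136$, the leading factor $n$ in Reiman's bound can be replaced by $n-1$, and orthogonal polarity graphs attain the new bound. For many orders the estimates in \cite{FKNW,MY} are stronger than Theorem~\ref{th:edges}. What we need is a bound for every order, and most of the work concerns the four orders nearest to $q^2+q+1$.

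\section{Preliminaries}
Let $G$ be a $C_4$-free graph of order $n$ with adjacency matrix $A=(a_{xy})$. Put
\[k=\tfrac12\bigl(1+\sqrt{4n-3}\bigr),\qquad \xi_v=k-d_v,\qquad X_1=\sum_v\xi_v=nk-2e(G),\qquad X_2=\sum_v\xi_v^2,\]
so that $n=k^2-k+1$. Theorem~\ref{th:plane} says that $X_1\ge k$ when $k\ge3$ is an integer. Theorem~\ref{th:edges} says that $X_1\ge k+\frac12$ when $k$ is not an integer and $n\ge136$.

As in \cite{F83,F96,MY}, we measure degrees by their deficiencies. Let $\Delta$ be an integer that is at least the maximum degree of $G$, and put
\[\eta=\Delta^2-\Delta+1-n,\qquad r_v=\Delta-d_v,\qquad R=\sum_vr_v=n\Delta-2e(G),\qquad R_2=\sum_vr_v(r_v-1).\]
A vertex $v$ is {\it full} if $r_v=0$. Let $H$ be the set of full vertices, $h=|H|$ and $S=V\setminus H$. Write $r(W)=\sum_{w\in W}r_w$ and
\[s(v)=r(N(v)),\qquad \sigma(v)=|N(v)\cap S|,\qquad m(v)=|N(v)\cap H|.\]
A {\it private neighbor} of $a\in S$ is a full vertex $v$ with $N(v)\cap S=\{a\}$. Let $U(v)$ be the set of vertices $w\ne v$ that have no common neighbor with $v$, and let $u(v)=|U(v)|$. Finally, let $Z=\{v\in H:u(v)=0\}$.

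\begin{lemma}\label{lem:basic}
The following hold for all vertices $x,y$.
\begin{itemize}
\item[\rm(a)] The sets $N(z)\setminus\{x\}$, $z\in N(x)$, partition $V\setminus(U(x)\cup\{x\})$. In particular, if $x$ is full, then $\sum_{z\in N(x)}s(z)=R-r(U(x))$.
\item[\rm(b)] $u(x)=(\Delta-1)r_x+s(x)-\eta$.
\item[\rm(c)] $|N(x)\cap U(x)|\equiv d_x\pmod2$.
\end{itemize}
Moreover,
\begin{equation}\label{eq:key}
|N(x)\cap U(y)|-|N(y)\cap U(x)|=(d_x-d_y)(1-a_{xy}).
\end{equation}
\end{lemma}

\begin{proof}
Part (a) holds because $G$ is $C_4$-free, and (b) follows by taking cardinalities. The set $N(x)$ induces a matching whose unmatched vertices form $N(x)\cap U(x)$, which gives (c). If $C$ is the $0$--$1$ matrix of the relation $y\in U(x)$, then $A^2=\diag(d_v)-I+J-C$. Comparing the $(x,y)$-entries of $A\cdot A^2$ and $A^2\cdot A$ gives \eqref{eq:key}.
\end{proof}

We shall often use the following special case of \eqref{eq:key}:
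\begin{equation}\label{eq:transfer}
\text{if $y,z$ are full and $N(z)$ meets $U(y)$, then $U(z)$ meets $N(y)$.}
\end{equation}

\begin{lemma}\label{lem:Z}
Suppose that $\eta\ge0$.
\begin{itemize}
\item[\rm(a)] We have $\sum_{v\in H}u(v)\le(\Delta-1+\eta)R-\eta n$. If $Z=\emptyset$, which is always the case for odd $\Delta$, then $R\ge(\eta+1)n/(\Delta+\eta)$.
\item[\rm(b)] If $z\in Z$, then $|N(z)\cap U(y)|=r_y$ for all $y\not\sim z$, and $U(a)\subseteq S$ for all $a\in N(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\sum_{v\in H}s(v)\le\sum_ar_ad_a\le(\Delta-1)R$ and $h\ge n-R$. So (a) follows from Lemma~\ref{lem:basic}(b),(c). Part (b) is \eqref{eq:key} with $x=z$.
\end{proof}

The next lemma is a form of F\"uredi's count \cite{F83} at a vertex of maximum degree.

\begin{lemma}\label{lem:max}
Suppose that $G$ is connected with maximum degree $\Delta$, and put $\beta=\Delta-k$. Then
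\begin{equation}\label{eq:max1}
(2k-1)X_1-X_2=(2\Delta-2)R-R_2-\eta n\ge2(R-\eta),
\end{equation}
and consequently
\begin{equation}\label{eq:max2}
(2k-3)X_1\ge X_2+2\beta\bigl((k-1)(k-2)-\beta\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first two expressions in \eqref{eq:max1} both equal $n(n-1)-\sum_vd_v(d_v-1)=\sum_vu(v)$. Let $x$ be full. Any two vertices of $N(x)$ have a common neighbor, so by \eqref{eq:key},
\[\frac12\sum_vu(v)\ge\sum_{y\notin N(x)}|N(x)\cap U(y)|=R-s(x)+\sum_{w\in U(x)}d_w\ge R-s(x)+u(x)=R-\eta.\]
Substituting $R=X_1+n\beta$ and $\eta=\beta(2k-1+\beta)$ gives \eqref{eq:max2}.
\end{proof}

Note that $X_2\ge\beta^2$ and $\beta\le n-1-k=k(k-2)$ in this lemma.

\section{Graphs of order $q^2+q+1$}
We use two classical theorems. By the de Bruijn--Erd\H{o}s theorem \cite{dBE}, a set of $j$ points of a projective plane that is not contained in a line determines at least $j$ lines. By Baer's theorem \cite{Baer}, a polarity of a plane of order $q$ has at least $q+1$ absolute points. We also need an easy case of the known extension theorems for partial planes; see \cite{Dow} for a stronger result.

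\begin{lemma}\label{lem:extend}
Let $q\ge2$ and $0\le t\le q$. Let $\mathcal F$ be a family of $q^2+q+1-t$ subsets of size $q+1$ of a set of $q^2+q+1$ points, any two of which share exactly one point. Then $\mathcal F$ extends to the line set of a projective plane of order $q$.
\end{lemma}

\begin{proof}
Let the point $p$ lie in $q+1-\delta_p$ members. Then $\delta_p\ge0$ and $\sum_p\delta_p=t(q+1)$. If $t=0$, then any two points are joined and we have a plane. Let $t\ge1$. Counting the members that meet a given $\ell\in\mathcal F$ gives $\sum_{p\in\ell}\delta_p=t$. Hence $\sum_p\delta_p(q+1-\delta_p)=t|\mathcal F|$, that is, $\sum_p\delta_p^2=t(q+t)<2\sum_p\delta_p$. So $\delta_p=1$ for some $p$. This point and the $q$ points not joined to it form a set that meets every member exactly once. Add this set to $\mathcal F$ and use induction.
\end{proof}

The idea of embedding neighborhoods in a plane is due to F\"uredi \cite{F96}. The following lemma allows us to embed the neighborhoods of all the full vertices, for every $q$.

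\begin{lemma}\label{lem:pair}
Let $\eta\in\{0,1\}$ and $g=(\eta+1)\Delta-R\ge2$. If $x,y$ are full and $y\in U(x)$, then
\[s(x)+s(y)\ge\begin{cases}\Delta-1,&\text{if }\eta=0,\\ \min\{\Delta-1,\,2g-4\},&\text{if }\eta=1.\end{cases}\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $c$, and put $p(v)=s(v)-\sigma(v)\ge0$. By symmetry it suffices to prove
\begin{equation}\label{eq:half}
2s(x)\ge c+p(x)-p(y).
\end{equation}
If $(\eta+1)\sigma(x)-s(x)\ge g-\eta-1$, then $\eta=1$ and $s(x)\ge g-2+2p(x)$, which implies \eqref{eq:half}. So assume that $(\eta+1)\sigma(x)-s(x)\le g-\eta-2$.

Let $F=N(x)\cap H$, $Y=U(x)\cap H$ and $t=|Y|$. By \eqref{eq:transfer}, $U(z)$ meets $N(y')$ for all $z\in F$ and $y'\in Y$. In particular, $u(z)\ge1$ for $z\in F$. Since $r(U(x))\ge u(x)-t=s(x)-\eta-t$, Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:t}
\sum_{z\in F}(u(z)-1)\le R-\bigl(s(x)-\eta-t\bigr)-(\eta+1)\bigl(\Delta-\sigma(x)\bigr)\le t-2.
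\end{equation}
If no $z\in F$ has $u(z)=1$, then $|F|\le t-2\le s(x)$. Otherwise $U(z_0)=\{w\}$ for some $z_0\in F$, and $w$ is adjacent to every vertex of $Y$. The sets $N(y')\setminus\{w\}$, $y'\in Y$, are then disjoint. A vertex $z\in F\setminus U(w)$ would therefore have $u(z)\ge t$, contrary to \eqref{eq:t}. Hence $F\subseteq U(w)$, and \eqref{eq:key} gives
\[|F|\le|N(w)\cap U(x)|+r_w\le s(x)+1+p(y),\]
where we used $w\in N(y)$. In both cases $\Delta-\sigma(x)\le s(x)+1+p(y)$, which implies \eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:0}
If $\eta=0$ and $\Delta\ge3$, then $R\ge\Delta$.
\end{lemma}

\begin{proof}
Since $n$ is odd, $R\equiv\Delta\pmod2$. Suppose that $R\le\Delta-2$. Two vertices with disjoint neighborhoods satisfy $s(x)+s(y)\le R$. So by Lemma~\ref{lem:pair} the sets $\ell_v=N(v)$, $v\in H$, meet pairwise. By Lemma~\ref{lem:extend}, we can add $|S|$ {\it new} lines to them and obtain a plane of order $\Delta-1$ on $V$.

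Let $a\in S$. Any two points of $N(a)$ are joined by a new line, and $d_a\ge R+2-r_a>|S|$. By the de Bruijn--Erd\H{o}s theorem, $N(a)$ lies in a new line $\ell_a$. These lines are distinct, because $|N(a)\cup N(b)|\ge2\Delta-R-1>\Delta$ for $a\ne b$. Thus the matrix $M$ with rows $\ell_v$, $v\in V$, is an incidence matrix of the plane, and $M\ge A$ entrywise.

Regard column $v$ of $M$ as a set $\ell'_v\supseteq N(v)$. These sets have size $\Delta$ and meet pairwise in one point, and $\ell'_v=\ell_v$ for $v\in H$. Hence, for $a\in S$, any two points of $\ell_a'$ are joined by a new line. As before, $\ell'_a$ is a new line. It shares $d_a\ge2$ points with $\ell_a$, so $\ell'_a=\ell_a$. Therefore $M$ is symmetric. But $\tr M\le R<\Delta$, contrary to Baer's theorem.
\end{proof}

\section{The four neighboring orders}
Throughout this section $\Delta\ge13$. For $\eta=1,2$ we show that a graph with too many edges can be enlarged by a vertex.

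\begin{lemma}\label{lem:1}
If $\eta=1$, then $R>\frac32\Delta$.
\end{lemma}

\begin{proof}
Here $n=\Delta(\Delta-1)$. Suppose that $R\le\frac32\Delta$. Since $2n/(\Delta+1)>2\Delta-4>R$, Lemma~\ref{lem:Z} shows that $Z\ne\emptyset$ and that $\Delta$ is even. So $g=2\Delta-R$ is even, $g\ge8$, and $\Delta-g\le\Delta/2\le g$.

Every $z\in Z$ has $s(z)=1$. Let $S_0$ be the set of vertices of $S$ with a neighbor in $Z$. For $a\in S_0$ we have $r_a=1$ and $U(a)\subseteq S$. As $d_a$ is odd, Lemma~\ref{lem:basic}(c) gives $\sigma(a)\ge1$. Hence $U[a]=U(a)\cup\{a\}$ is a subset of $S$ of size at least $\Delta$. If $a'\in S_0\setminus\{a\}$ and $z\in Z\cap N(a')$, then $N(z)$ meets $U(a)$ by Lemma~\ref{lem:Z}(b), necessarily in $a'$. So the sets $N(a)$, $a\in S_0$, are disjoint. For $z\in Z$, Lemma~\ref{lem:basic}(a) gives $R\ge1+2(\Delta-1)-|N(z)\cap Z|$. Distinct vertices of $N(z)\cap Z$ have distinct neighbors in $S_0$, so $|S_0|\ge g-1\ge7$.

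We claim that any two full vertices have a common neighbor. Suppose that $x,y$ do not, and put $\lambda=u(x)+u(y)=s(x)+s(y)-2$. Some $a\in S_0$ satisfies $|N(a)\cap U(x)|+|N(a)\cap U(y)|\le\lambda/7$. By \eqref{eq:key}, $|N(x)\cap U[a]|=1+|N(a)\cap U(x)|$, and likewise for $y$. Hence
\[R\ge s(x)+s(y)+\bigl|U[a]\setminus(N(x)\cup N(y))\bigr|\ge\Delta+\tfrac67\lambda.\]
So $\frac67\lambda\le\Delta/2\le g$. This contradicts the bound $\lambda\ge\min\{\Delta-3,2g-6\}$ of Lemma~\ref{lem:pair}, and the claim follows.

Let $K$ be the set of vertices of $S$ that have a private neighbor. For $b\in K$, fix a private neighbor $v$. The $\Delta-1$ sets $N(x)\setminus\{v\}$, $x\in N(v)\cap H$, are disjoint, and we let $\ell_b$ be the complement of their union. Then $|\ell_b|=\Delta-1$ and $N(b)\subseteq\ell_b$. By the claim, every full vertex has exactly one neighbor in $\ell_b$.

Let $b'\in K\setminus\{b\}$. If $v\in\ell_{b'}$, then $\ell_{b'}$ avoids all the above sets $N(x)\setminus\{v\}$, so $\ell_{b'}=\ell_b$. This gives $r_b+r_{b'}\ge\Delta$ and $R\ge\Delta+|S|-2\ge2\Delta-2$, which is false. Hence $v\notin\ell_{b'}$, so $\ell_{b'}$ meets each of these $\Delta-1$ sets and is disjoint from $\ell_b$.

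Put $j=\Delta-|K|$ and $O=V\setminus\bigcup_{b\in K}\ell_b$. Then $|O|=j(\Delta-1)$ and $\sum_{p\in O}m(p)=jh$. A full vertex $p\in O$ has a neighbor in $S$ and is not a private neighbor, so $m(p)\le\Delta-2$. The same bound holds for $p\in K$, since $r_p\ge2$ or $p\in S_0$. The vertices of $S\setminus K$ have $m(p)\le\Delta-1$. Therefore
\[j(g-2)\le j\bigl(h-(\Delta-1)(\Delta-2)\bigr)\le|S|-|K|\le\Delta-g+j\le g+j,\]
and so $j\le1$. Add a new vertex with neighborhood $K$. The resulting graph is $C_4$-free with degrees at most $\Delta$ and $\eta=0$. Its total deficiency is $R+\Delta-2|K|<\Delta$, contrary to Lemma~\ref{lem:0}.
\end{proof}

\begin{lemma}\label{lem:2}
If $\eta=2$, then $R\ge2\Delta$.
\end{lemma}

\begin{proof}
Suppose that $R<2\Delta$. Since $3n/(\Delta+2)>3\Delta-9>R$, Lemma~\ref{lem:Z} shows that $\Delta$ is even, so $R\le2\Delta-2$. The same lemma gives $\sum_{v\in H}u(v)\le2\Delta$. Hence $|Z|\ge n-R-2\Delta\ge\Delta^2-5\Delta+1$, and $s(z)=2$ for $z\in Z$.

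We claim that some $a$ with $r_a=1$ has at least $\Delta-4$ neighbors in $Z$. If every vertex of $Z$ has two neighbors in $S$, this follows from $|Z|>(\Delta-1)(\Delta-5)$. Otherwise some $b$ with $r_b=2$ has a neighbor in $Z$. Then $U(b)\subseteq S$ and $u(b)\ge2\Delta-4$, so $S\setminus\{b\}$ consists of $2\Delta-4$ vertices of deficiency $1$. Now the claim follows from $|Z\setminus N(b)|\ge\Delta^2-6\Delta+3>(\Delta-2)(\Delta-5)$.

Each $z\in N(a)\cap Z$ has a second neighbor $b_z\in S$, and these vertices are distinct. For $z'\ne z$ in $N(a)\cap Z$, Lemma~\ref{lem:Z}(b) shows that $U(b_{z'})$ meets $N(z)\cap S=\{a,b_z\}$. Since $a\notin U(b_{z'})$, the vertices $b_z$ have disjoint neighborhoods. Join a new vertex to all of them. We obtain a $C_4$-free graph with degrees at most $\Delta$, with $\eta=1$ and with total deficiency at most $\Delta+6$, contrary to Lemma~\ref{lem:1}.
\end{proof}

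For $\eta=-1,-2$ the obstruction is arithmetic. The case $R=0$ of the next lemma is a result of Parsons \cite{Parsons}.

\begin{lemma}\label{lem:-1}
If $\eta=-1$, then $R>\frac12(\Delta+1)$.
\end{lemma}

\begin{proof}
Take a counterexample with $R$ as small as possible for the given $\Delta$. Every full vertex has $u(v)=s(v)+1$. Let $T=\{v\in H:s(v)=0\}$, and write $U(v)=\{v'\}$ for $v\in T$. Note that $|T|\ge n-\Delta R>\Delta+R$.

Suppose that $\Delta$ is odd. Then $v\sim v'$ for all $v\in T$ by Lemma~\ref{lem:basic}(c), so $v'$ is full. A vertex $v\in T$ has at least $\Delta-R\ge2$ neighbors in $T$, and we choose one, say $p$, other than $v'$. By \eqref{eq:transfer}, $p'\sim v'$, and $vpp'v'$ is a $4$-cycle. Hence $\Delta$ and $R$ are even, $R\le\Delta/2$ and $\Delta-R\ge8$.

\step{Step 1. For every full $x$, the set $U(x)$ contains at most one full vertex.}
Let $F=N(x)\cap H$ and $Y=U(x)\cap H$, and suppose that $t=|Y|\ge2$. By \eqref{eq:transfer}, $U(z)$ meets $N(y)$ for all $z\in F$ and $y\in Y$.

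Assume first that $F\cap T=\emptyset$. Then $\Delta-\sigma(x)\le\sum_{z\in F}s(z)\le R-r(U(x))$. This forces $\sigma(x)=R=\Delta/2$, $t=R+1\ge8$, and $s(z)=1$ for all $z\in F$. In particular $S\subseteq N(x)$. Fix $z\in F$. One of the two vertices of $U(z)$, say $w$, has at least four neighbors in $Y$. Every vertex of $(N(x)\cup\{x\})\setminus\{z\}$ has a common neighbor with $z$, so $w\notin N(x)\cup\{x\}$. Thus $w$ is full with $s(w)\le1$, whereas \eqref{eq:key} gives $u(w)\ge4$, a contradiction.

So there is $z_0\in F\cap T$, and $w=z_0'$ is adjacent to all of $Y$. We have $w\notin N(x)$, and $w\ne x$ because $z_0\not\sim z_0'$ by Lemma~\ref{lem:basic}(c). Let $f=|F\cap U(w)|$. Every $z\in F\setminus U(w)$ has $u(z)\ge t$. If $t=2$, then $|S\cap U(x)|=s(x)-1$, and Lemma~\ref{lem:basic}(a) gives
\[f\ge|F\cap T|\ge\Delta-\sigma(x)-|S\setminus U(x)|\ge\Delta-|S|-1\ge\Delta-R-2+r_w.\]
If $t\ge3$, then $f\ge\Delta-\sigma(x)-R/2\ge\Delta-\frac32R+r_w$. In both cases $f\ge r_w+4$.

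Let $y\notin Y$ be a full neighbor of $w$. By \eqref{eq:transfer}, $U(y)$ meets each of the disjoint sets $N(z)\setminus\{x\}$, $z\in F\cap U(w)$. So $s(y)-r_w\ge3$. The number of such $y$ is at least $\Delta-r_w-\sigma(w)-t\ge\Delta-R-2$, because $t\le s(x)+1$ and $r_w+\sigma(w)+s(x)\le R+1$. Since $\sum_{y\in N(w)}(s(y)-r_w)\le R$, we get $3(\Delta-R-2)\le R$, a contradiction.

\step{Step 2. Every $a\in S$ has two private neighbors.}
If all full neighbors of $a$ are private, there are at least $\Delta-R$ of them. Otherwise some full $v\sim a$ has $u(v)\ge3$. By Step 1, $U(v)$ contains two vertices of $S$, and they lie outside $N(a)$. So $\sigma(a)\le R-2$, and $a$ has at least $\Delta-r_a-\sigma(a)-(|S|-1)\ge2$ private neighbors.

\smallskip
For each $a\in S$, fix two private neighbors $v_1,v_2$ and put $W_a=U(v_1)\cap U(v_2)$. By Step 1, $W_a\subseteq S$. Call a full vertex of $U(a)$ {\it exceptional for $a$} if it has no neighbor in $W_a$.

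\step{Step 3. Every full vertex with a neighbor in $W_a$ lies in $U(a)$, at most one vertex is exceptional for $a$, and $|W_a|=r_a$.}
For full $y$, \eqref{eq:key} gives
\[|N(y)\cap U(v_i)|=|\{a\}\cap U(y)|+|N(v_i)\cap U(y)\cap H|\qquad(i=1,2).\]
By Step 1, the last term vanishes for at least one $i$. So $y$ has at most one neighbor in $W_a$, and it has none unless $y\in U(a)$.

Let $j=r_a+1-|W_a|$. An exceptional vertex has a neighbor in each of the two disjoint $j$-sets $U(v_i)\setminus W_a$, so there are at most $j^2$ exceptional vertices. As $|U(a)\cap H|\ge(\Delta-1)r_a+2-R$, we obtain
\[j^2\ge(\Delta-1)(j-1)+2-\Delta/2.\]
This fails for $j=2$ and for $j=\Delta/2+1$, hence by convexity for all $j$ in between. Therefore $j\le1$.

It remains to show that $|W_a|\le r_a$. A vertex $z\in T$ with $z'\in S$ is exceptional for $z'$, so there are at most $R$ such vertices. By Step 1, at most $\Delta$ vertices $z\in T$ have $z'\in N(a)\cap H$. Hence some $z\in T$ has $z'\notin S\cup N(a)$, and then $|N(z)\cap U(a)|=r_a$ by \eqref{eq:key}. Each vertex of $W_a$ has a common neighbor with $z$. These common neighbors are full, so they are distinct and lie in $U(a)$. Thus $|W_a|\le r_a$.

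\step{Step 4. We have $W_a=\{a\}$ for all $a\in S$, and $S$ is independent.}
Suppose that $w\in W_a\setminus\{a\}$. Then $w\not\sim a$, since $w\in U(v_1)$. By the minimality of $R$, adding the edge $aw$ creates a $4$-cycle, so there is a path $abcw$. Since $c\notin U(a)$, Step 3 gives $c\in S$. By \eqref{eq:key}, each $v_i$ has at least $r_c+1$ neighbors in $U(c)$, all of them full. At most $r_c$ of these have a neighbor in $W_c$. So the exceptional vertex for $c$ is a second common neighbor of $v_1$ and $v_2$, which is impossible. Thus $W_a=\{a\}$ and $r_a=1$.

Now suppose that $c\in S\cap N(a)$. By \eqref{eq:key}, each $v_i$ has two neighbors in $U(c)$, and at least one of them is full. This vertex is not adjacent to $c$, since $v_i$ and $c$ have the common neighbor $a$. So it is exceptional for $c$, and we reach the same contradiction.

\step{Step 5. The trace argument.}
By Steps 3 and 4, no triangle meets $S$. So the matrix $M=A+\diag(r_v)$ has row sums $\Delta$, and $M^2$ has diagonal entries $\Delta$ and all other entries in $\{0,1\}$. Hence $M^2=(\Delta-1)I+J-P$, where $P$ is the matrix of a fixed-point-free involution $v\mapsto\bar v$ and commutes with $M$. Let $\nu=\tr(MP)$ be the number of $v$ with $v\sim\bar v$. Taking the trace of $M$ on the two eigenspaces of $P$, we get
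\[\tfrac12(R-\nu)\in\sqrt\Delta\,\mathbb Z,\qquad \tfrac12(R+\nu)-\Delta\in\sqrt{\Delta-2}\,\mathbb Z.\]
The edges in no triangle are the edges meeting $S$ and the edges $v\bar v$, and no edge is of both kinds. By Lemma~\ref{lem:basic}(c), $\nu$ counts the full vertices with $\sigma(v)$ odd.

If $R=0$, then $\nu=0$, so $\Delta-2$ divides $\Delta^2$ and hence $4$, which is false. So $R\ge2$, and counting private neighbors gives $\nu\ge R(\Delta-R)>R$. Thus $\Delta$ is a square. Then $\Delta-2$ is not a square, so $2\Delta=R+\nu\ge R(\Delta-R+1)$. This forces $R=2$. Now $\sqrt\Delta$ divides $\frac12(\nu-R)=\Delta-2$, a contradiction.
\end{proof}

The last lemma of this section starts from an eigenvalue argument of the kind that Kov\'acs \cite{Kovacs} used for graphs of girth five.

\begin{lemma}\label{lem:-2}
If $\eta=-2$, then $R>0$.
\end{lemma}

\begin{proof}
Suppose that $G$ is $\Delta$-regular. Since $n=\Delta^2-\Delta+3$ is odd, $\Delta$ is even. We have $A^2=(\Delta-1)I+J-C$, where $C$ is the adjacency matrix of a $2$-regular graph and commutes with $A$. Orienting the cycles of this graph gives a permutation $\pi$ of $V$ with $U(v)=\{\pi v,\pi^{-1}v\}$. Its matrix $\Pi$ satisfies $C=\Pi+\Pi^{-1}$, and every $\Pi^j+\Pi^{-j}$ is a polynomial in $C$.

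Each eigenvalue of $C$ has the form $\gamma=\zeta+\zeta^{-1}$, where $\zeta$ is a root of unity. Let $t_\gamma$ be the trace of $A$ on $\ker(C-\gamma I)\cap\one^\perp$, where $\one$ is the all-ones vector. Then $t_\gamma$ lies in $\mathbb Q(\gamma)$ and is an integer multiple of $\alpha=\sqrt{\Delta-1-\gamma}$.

We claim that $t_\gamma=0$ for irrational $\gamma$. Otherwise $\alpha\in\mathbb Q(\gamma)$, and so $\alpha\in\mathbb Z[\zeta]$. If $4$ divides the order of $\zeta$, then $\mathbb Z[\zeta]=\mathbb Z[\zeta^2]\oplus\zeta\mathbb Z[\zeta^2]$. Writing $\alpha=\alpha_0+\zeta\alpha_1$ accordingly, we find $\gamma/2=-\zeta\alpha_0\alpha_1$. This is a nonzero algebraic integer with all conjugates in $(-1,1)$, which is impossible. So $\zeta=\pm\theta^2$, where $\theta$ has odd order $\ell\ge5$. The ring $\mathbb Z[\theta]/(2)$ has no nonzero nilpotent elements, and $\alpha^2\equiv(1+\theta+\theta^{-1})^2\pmod2$. Hence $\alpha\equiv1+\theta+\theta^{-1}\pmod2$, and squaring gives
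\[\Delta-1\mp(\theta^2+\theta^{-2})\equiv3+\theta^2+\theta^{-2}+2(\theta+\theta^{-1})\pmod4.\]
After collecting terms and dividing by $2$, we see that the $\ell$th cyclotomic polynomial divides a nonzero polynomial of degree at most $4$ over $\mathbb F_2$. Thus $\ell=5$ and $\alpha=(a+b\sqrt5)/2$ with integers $a,b$. The coefficient of $\sqrt5$ in $\alpha^2$ gives $|ab|=1$. So $\alpha^2<3$, a contradiction.

Now $0=\tr A=\Delta+\sum_\gamma t_\gamma$, and at most one of $\Delta-3,\dots,\Delta+1$ is a square. Hence exactly one $t_\gamma$ is nonzero, and it equals $-\Delta$. For this $\gamma$, the integer $\alpha\ge4$ divides $\Delta-\alpha^2=\gamma+1$. So $\gamma=-1$ and $\Delta$ is a square. It follows that $\tr(A\Pi^j)=\Delta(1-\operatorname{Re}\omega^j)$, where $\omega$ is a primitive cube root of unity. In other words,
\begin{equation}\label{eq:three}
\text{some vertex $v$ is adjacent to $\pi^jv$ if and only if $3\nmid j$.}
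\end{equation}

Let $N$ be the order of $\pi$. Suppose that $N$ is odd, and put $\rho=\pi^{(3N+1)/2}$, so that $\rho^2=\pi$. By \eqref{eq:three}, some $v$ is adjacent to $\rho v$, and no $w$ is adjacent to $\rho^3w$. Since $A$ commutes with the sum of the matrices of $\rho$ and $\rho^{-1}$,
\[a_{v,\rho v}+a_{v,\rho^3v}=a_{\rho v,\rho^2v}+a_{\rho^{-1}v,\rho^2v}.\]
So $\rho v$ is a common neighbor of $v$ and $\pi v$, a contradiction.

Thus $N$ is even. The matrix $\Pi^{N/2}$ is a polynomial in $C$, so $\iota=\pi^{N/2}$ is an automorphism of $G$ of order two. Its fixed set $F$ is a union of cycles of $\pi$. Each $v\notin F$ has exactly one neighbor in $F$, namely the common neighbor of $v$ and $\iota v$. The common neighbor of two fixed vertices is fixed, so the sets $U(x)$, $x\in F$, are the same in $G[F]$ as in $G$. Applying \eqref{eq:key} to both graphs, we see that nonadjacent vertices of $G[F]$ have equal degrees in $G[F]$. No vertex $w$ of $G[F]$ is adjacent to all the others, because some pair $\{v,\pi v\}\subseteq F$ avoids $w$. As $G[F]$ is $C_4$-free, its complement is therefore connected. So $G[F]$ is regular, say of degree $c$. The nonzero vector $f=\one_F-(|F|/n)\one$ then satisfies $Af=(c-1)f$ and $Cf=2f$. Hence $\Delta-3$ is a square as well as $\Delta$, a contradiction.
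\end{proof}

\section{An inequality for spanning trees}
The cubic interpolant and the moment estimates in this section are those of Xu, Dong and Xu \cite{XDX}, taken at a real value of $q$. Their final step uses the integrality of the numbers $\xi_v$, and we replace it by a tangent line estimate.

\begin{lemma}\label{lem:trees}
If $k\ge12$ and $X_1\ge k+\frac12$, then $\tau(G)<n^{(n-3)/2}$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Let $x$ be a vertex of maximum degree $k+\beta$.

Suppose first that $\beta\ge k+1$. By \eqref{eq:max2},
\[(2k-3)(X_1+\beta)\ge\beta(2k^2-4k+1-\beta)\ge(2k-3)k(k-1),\]
where by concavity the last inequality need only be checked at $\beta=k+1$ and $\beta=k(k-2)$. So the vertices other than $x$ have average degree at most $k-1$. Orienting each spanning tree towards $x$ gives $\tau(G)\le\prod_{v\ne x}d_v\le(k-1)^{n-1}$. This suffices, because
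\[\frac{n^{(n-1)/2}}{(k-1)^{n-1}}>\Bigl(\frac k{k-1}\Bigr)^{k(k-1)/2}>\exp\Bigl(\frac{k-1}2\Bigr)>k^2>n.\]

We may now assume that $\xi_v\ge-k-1$ for all $v$. Put $q=k-1$, so that $n=k^2-q$, and let
\[a=\frac1{2\sqrt q}\ln\frac{k+\sqrt q}{k-\sqrt q}=\sum_{i\ge0}\frac{q^i}{(2i+1)k^{2i+1}},\qquad b=\frac{k-na}q.\]
The series gives $\frac1k+\frac q{3k^3}<a<\frac kn$, and so $0<b<\frac{2k+1}{3k^2}<\frac1{k+3}$. The polynomial
\[P(z)=\frac12\ln n-az-\frac{z^2-q}{2n}-\frac b{2n}(z^3-qz)\]
agrees with $\ln(k-z)$ in value and first derivative at $z=\pm\sqrt q$. The fourth derivative of $\ln(k-z)$ is negative. So the remainder formula for Hermite interpolation gives $\ln(k-z)\le P(z)$ for all $z<k$.

Let $L$ be the Laplacian matrix of $G$, and let $k,\mu_2,\dots,\mu_n$ be the eigenvalues of $Q=kI-L=A+\diag(\xi_v)$. Counting paths of length two gives $\sum_v\binom{d_v}2\le\binom n2-e(G)+\frac12\tr A^3$, that is, $\tr A^3\ge\sum_vd_v^2-n(n-1)$. Also $\tr Q^2=\sum_v(d_v+\xi_v^2)$ and $\tr Q^3=\tr A^3+\sum_v(3d_v\xi_v+\xi_v^3)$. Substituting $d_v=k-\xi_v$, we obtain
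\[\sum_{i\ge2}\mu_i=X_1-k,\qquad\sum_{i\ge2}(\mu_i^2-q)=\sum_v\xi_v(\xi_v-1),\qquad\sum_{i\ge2}(\mu_i^3-q\mu_i)\ge\sum_v\xi_v(\xi_v-1)^2.\]
By the Matrix-Tree Theorem, $n\tau(G)=\prod_{i\ge2}(k-\mu_i)$. Hence
\[2n\ln\frac{n^{(n-3)/2}}{\tau(G)}\ge\sum_vp(\xi_v)-2nak,\qquad\text{where }p(z)=2naz+z(z-1)+bz(z-1)^2.\]
Let $z_0=(k+\frac12)/n$. Then $0<z_0<\frac13$ and $2na>1$, so $p'(z_0)>0$. For $z\ge-k-1$,
\[p(z)-p(z_0)-p'(z_0)(z-z_0)=(z-z_0)^2\bigl(1+b(z+2z_0-2)\bigr)\ge0.\]
Since $X_1\ge nz_0$, we get $\sum_vp(\xi_v)\ge np(z_0)$. Finally, $na=k-qb$ and $nz_0^2>1$ give
\[np(z_0)-2nak=(1-2b)nz_0^2-\tfrac12+b\bigl(\tfrac32+nz_0^3\bigr)>0.\qedhere\]
\end{proof}

\section{Proof of the main results}
A $C_4$-free graph with $\ex(n,C_4)$ edges is connected, so Lemma~\ref{lem:max} applies to it.

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Let $G$ be an extremal graph, and note that $k=q+1$. If all degrees are at most $k$, then $X_1\ge k$ by Lemma~\ref{lem:0}. Otherwise $1\le\beta\le k(k-2)$. The $\xi_v$ are integers and one of them is $-\beta$, so $X_2\ge X_1+\beta^2+\beta$. By \eqref{eq:max2},
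\[(2k-4)X_1\ge\beta\bigl(2(k-1)(k-2)+1-\beta\bigr)\ge2(k-1)(k-2).\]
Thus $X_1\ge k-1$. Since $X_1\equiv k\pmod2$, we again have $X_1\ge k$. The four stated values are attained by orthogonal polarity graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:edges}]
Let $G$ be an extremal graph with maximum degree $\Delta=k+\beta$, and suppose that $X_1<k+\frac12$. Here $k>12$ is not an integer.

For a positive integer $d$, put $j=d^2-d+1-n\ne0$ and $y=nd-2e(G)$. Then $y=X_1+n(d-k)$ and $d-k=j/(d+k-1)$. Since $\frac{n-1}{2k-1}<\frac k2-\frac14<\frac n{2k-1}$, we obtain
\begin{equation}\label{eq:pos}
y<d+\tfrac12+j\bigl(\tfrac d2-\tfrac14\bigr)\qquad\text{if }j>0,
\end{equation}
and $y<1+(j+2)(\frac k2-\frac14)$ if $j<0$. As $y$ is an integer, the latter bound gives
\begin{equation}\label{eq:neg}
y\le\tfrac12(d+1)\ \text{ if }j=-1,\qquad y\le0\ \text{ if }j=-2,\qquad y<j-1\ \text{ if }j\le-3.
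\end{equation}
Note also that $j\ge-2$ implies $d\ge13$, because $n\ge136$.

First take $d=\Delta$, so that $j=\eta$ and $y=R\ge0$. Then \eqref{eq:pos}, \eqref{eq:neg} and Lemmas~\ref{lem:1}--\ref{lem:-2} show that $\eta\ge3$. Moreover, $\Delta\ge13$, and $R<\frac52\Delta-\frac14$ if $\eta=3$.

From now on take $d=\Delta-1$, so that $j=\eta-2d$ and $y=R-n$. Put $E=R-|S|=y+h$. Every full vertex $x$ has $s(x)\ge\eta$, so $E\ge\eta-\Delta=d-1+j$.

\step{Case 1: $j\le-3$.}
Here $\Delta-1<k<\Delta$. By \eqref{eq:neg}, we have $R<n$ and $h=E-y\ge\Delta$. Put
\[\bar r=\frac Rn,\qquad\Lambda=\sum_v(r_v-\bar r)^2,\qquad\kappa=\eta-\Delta\bar r,\qquad D=\frac{|S|}n(\Delta-1+\eta)-\eta.\]
By \eqref{eq:max1} and $R-\eta\ge n-h-\Delta$,
\[\Lambda\le X_2<2k^2-2(n-h-\Delta)<2h+4\Delta\le6h.\]
Next, $\beta=\eta/(\Delta+k-1)$ satisfies $\beta<\eta/24$ and $\Delta\beta<13\eta/24$. Using $\bar r<\beta+(k+\frac12)/n$ and $k>12$, we get
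\[\kappa>\frac{11}{24}\eta-\frac{150}{133}-\frac{12.5}{133}\cdot\frac\eta{24}>\kappa_0:=0.454\eta-1.128>0.\]
We have $\sum_vm(v)=h\Delta$ and $\sum_vm(v)(m(v)-1)\le h(h-1)$. Therefore
\[\sum_v\Bigl(m(v)-\frac{h\Delta}n\Bigr)^2\le hD,\qquad\sum_v\Bigl(m(v)-\frac{h\Delta}n\Bigr)(r_v-\bar r)=\sum_{x\in H}s(x)-h\Delta\bar r\ge h\kappa.\]
So $D\ge0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
h\kappa^2\le\Lambda D.
\end{equation}

Let $\eta=3$. Since $4n/(\Delta+3)>4\Delta-16>R$, Lemma~\ref{lem:Z} shows that $\Delta$ is even. From $D\ge0$ we get $3\Delta-8\le|S|\le R<\frac52\Delta-\frac14$. Hence $\Delta=14$, $n=180$ and $R=|S|=34$. Then $h=146$, $\kappa=\frac{16}{45}$, $D=\frac1{45}$ and $\Lambda<34$, contrary to \eqref{eq:cs}.

Let $\eta\ge4$. Since $D\le\bar r(\eta-1)-\kappa$, \eqref{eq:cs} gives $\kappa(\kappa+6)\le6(\eta-1)\bar r$. As $\bar r=(\eta-\kappa)/\Delta<1$, it follows that
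\[\kappa_0(\kappa_0+6)\le6(\eta-1)\min\Bigl\{1,\frac{\eta-\kappa_0}{13}\Bigr\}.\]
But $13\kappa_0(\kappa_0+6)-6(\eta-1)(\eta-\kappa_0)$ is concave in $\eta$ and positive at $\eta=4$ and $\eta=21$. Also, $\kappa_0(\kappa_0+6)-6(\eta-1)$ is positive at $\eta=21$ and increasing from there on. This is a contradiction.

\smallskip
In the remaining cases $d\ge13$, and \eqref{eq:max1} reads
\begin{equation}\label{eq:R2}
R_2\le(2d-2)y-(j+2)n+4d+2j.
\end{equation}

\step{Case 2: $j\in\{-2,-1\}$.}
By \eqref{eq:neg} and \eqref{eq:R2}, we have $R_2\le5d-5$ and $h=E-y\ge(d-5)/2\ge4$. Choose four full vertices, and let $c_v$ be the number of them adjacent to $v$. Then $\sum_v\binom{c_v}2\le6$ and $\sum_v(r_v-1)c_v\ge4(\eta-\Delta)\ge4(d-3)$. All integers $r,c$ satisfy $(r-1)c\le\binom r2+\binom c2$, because $(r-c)(r-c-1)\ge0$. Hence $R_2\ge8d-36>5d-5$, a contradiction.

\step{Case 3: $j\ge1$.}
By \eqref{eq:max2}, $\beta(2(k-1)(k-2)-\beta)<(2k-3)(k+\frac12)$. This fails at $\beta=\frac54$ and at $\beta=k(k-2)$, hence also in between. So $\beta<\frac54$ and $j=(\beta-1)(d+k-1)<d/2$. Substituting $R_2\ge2E=2(y+h)$ and \eqref{eq:pos} into \eqref{eq:R2} gives
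\[2h<3d-4-j\bigl(\tfrac32d-4-j\bigr).\]
The right-hand side is negative for $3\le j<d/2$. Thus $j\in\{1,2\}$ and $h<\frac34d+\frac12$.

Now consider
\[\sum_v\bigl(s(v)-\sigma(v)\bigr)=\sum_{a\in S}(r_a-1)d_a\le(d-1)E.\]
All terms on the left are nonnegative, and each full vertex contributes at least $d-1+j$. At least $n-h-E$ vertices have $r_v=1$, and each of them contributes $u(v)+m(v)+j$. This is at least $j+1$: if $m(v)=0$, then \eqref{eq:key}, applied to $v$ and any full vertex, gives $u(v)\ge1$. Since $E=y+h$, we conclude that
\[(d+j)y\ge(j+1)n-(j+2)h.\]
With \eqref{eq:pos} and the bound on $h$, this gives $d^2<12d+\frac72$ for $j=1$, and $d^2<10d+5$ for $j=2$. Both are false for $d\ge13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $n=q^2+q+1$ for an integer $q\ge2$, combine Theorems~\ref{th:plane} and~\ref{th:xdx}. Otherwise no polarity graph has order $n$. Theorem~\ref{th:edges} then gives $X_1\ge k+\frac12$, and Lemma~\ref{lem:trees} gives the strict inequality.
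\end{proof}

Corollary~\ref{cor} follows, since orthogonal polarity graphs exist for all prime powers.

\section{Concluding remarks}
We have proved London's conjecture and extended its bound to all $n\ge136$. Our results do not cover the orders $n\le135$ that are not of the form $q^2+q+1$. Some small orders must be excluded. Two triangles with a common vertex have $9$ spanning trees, whereas $n^{(n-3)/2}=5$ for $n=5$. The line graph of the Petersen graph violates the bound of Theorem~\ref{th:edges} at $n=15$.

The threshold $136$ has an arithmetic cause. The proof of Lemma~\ref{lem:-2} breaks down at $\Delta=12$, where $\sqrt{\Delta-3}$ is an integer dividing $\Delta$. A $12$-regular $C_4$-free graph on $135$ vertices would have $810>\frac{134}4(1+\sqrt{537})$ edges. So the threshold in Theorem~\ref{th:edges} cannot be lowered without excluding such a graph, and we do not know whether one exists. It is natural to ask whether $\st(n,C_4)\le n^{(n-3)/2}$ for all $n\ge6$, with the possible exception of $n=135$.

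\end{document}
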